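# Sharp Photon-Ring Tests of Rotating Regular No-Horizon Spacetimes with Sgr A*

Claude

*Autonomous unpublished manuscript*

## Abstract

Rotating regular spacetimes without a horizon can have a closed photon ring. They have been compared with the Event Horizon Telescope (EHT) image of Sgr A* numerically, model by model and at a fixed inclination. We treat the problem analytically for a general mass function, at every spin $a$ and inclination $\theta_o$. Suppose the density is nonnegative and the tangential pressure is at most $w$ times the density. For $a\le M$, the ring then lies strictly inside the shadow of an explicit extremal black hole of the same mass and spin, and it is absent in the directions where that shadow has a straight edge. Both bounds are sharp. For $w=1$, as the dominant energy condition requires, a closed ring has areal radius $R_A^2<16M^2+8a^2$, and its fractional deviation from the Schwarzschild shadow is $\delta<-0.057$ at all spins and inclinations. We also determine exactly which spins allow closed rings in the Bardeen, Hayward and Ghosh–Culetu no-horizon spacetimes. At $\theta_o=50^\circ$ they reach $0.95M$, $0.98M$ and $0.81M$, well above the reported $a\lesssim0.5M$. This reverses the reported exclusion of the Ghosh–Culetu no-horizon spacetime: it can meet the $1\sigma$ VLTI bound at every $\theta_o\le52^\circ$, although it cannot for $\theta_o\ge57^\circ$.

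## 1. Introduction

Light that approaches an unstable spherical orbit around a compact object traces a curve on the sky, the photon ring, which depends only on the geometry (Bardeen 1973). The EHT has inferred the size of this curve for Sgr A* and found it compatible with a Kerr black hole (EHT Collaboration 2022a,b). The measurement has since been used to test many other metrics, including regular black holes (Banerjee et al. 2022; Vagnozzi et al. 2023).

A closed ring does not by itself imply a horizon. The ring of a Kerr naked singularity closes at low inclination if $a<(6\sqrt3-9)^{1/2}M$ (Hioki & Maeda 2009; Charbulák & Stuchlík 2018; Nguyen et al. 2023; Tavlayan & Tekin 2023). Kumar & Ghosh (2021) found closed rings numerically in rotating regular no-horizon spacetimes seen edge-on. For the Bardeen metric they noticed that such rings appear when the prograde photon orbit of the extremal black hole detaches from its horizon. Islam et al. (2026) found closed rings in horizonless black-bounce metrics.

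Walia, Ghosh & Maharaj (2022, hereafter WGM) compared four rotating regular metrics with Sgr A* at $\theta_o=50^\circ$. They found the Bardeen, Hayward and Simpson–Visser no-horizon spacetimes to be viable, and the Ghosh–Culetu one to lie outside the $1\sigma$ interval. Apart from the Simpson–Visser case, they reported closed rings only for $a\lesssim0.5M$.

Energy conditions offer a way past individual models. They give bounds on shadows in spherical symmetry (Lu & Lyu 2020; Vertogradov 2026; Walia, Georgiev & Chan 2026), and related inequalities have been checked on rotating black hole solutions (Feng & Lu 2020). We know of no bound of this kind that uses the absence of a horizon in a rotating spacetime. Here we derive the optimal one for the Kerr-like family.

Section 2 gives the closure criterion and the general bounds. Section 3 treats the individual models, Section 4 applies the results to Sgr A*, and Section 5 concludes. The longer computations are in the appendices. Every number we derive comes from a closed formula or from the root of one algebraic equation.

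## 2. Analytic expressions for photon rings: general rotating spacetimes

We consider the metrics of Gürses & Gürsey (1975),

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2, \tag{1}
$$

with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2rm(r)$. The mass function is $C^2$ for $r>0$ and tends to $M$ at infinity. We set $M=1$ and take $a\ge0$ and $0\le\theta_o\le90^\circ$. A no-horizon spacetime has $\Delta>0$ for all $r>0$. We write

$$
s=\sin\theta_o,\qquad c=\cos\theta_o,\qquad \Sigma_o=r^2+a^2c^2,\qquad W=\sqrt\Delta .
$$

### 2.1. When the ring is closed

A photon with impact parameters $(\xi,\eta)$ has radial potential $\mathcal V=(r^2+a^2-a\xi)^2-\Delta[\eta+(\xi-a)^2]$ (Carter 1968). It appears to a distant observer at $X=-\xi/s$, $Y^2=\eta+a^2c^2-\xi^2c^2/s^2$. Following Grenzebach et al. (2014), we use shifted polar coordinates,

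$$
X+as=\rho\cos\psi,\qquad Y=\rho\sin\psi,\qquad \tau=as\cos\psi . \tag{2}
$$

The prograde side is $\psi=\pi$. The potential becomes

$$
\mathcal V=(\Sigma_o+\tau\rho)^2-W^2\rho^2, \tag{3}
$$

so a ray traced inward turns at the largest radius where $F_\tau=1/\rho$, with

$$
F_\tau=\frac{W-\tau}{\Sigma_o},\qquad F_\tau'=\frac{2r}{\Sigma_o^2}(\tau-T),\qquad T\equiv W-\frac{\Sigma_oW'}{2r}. \tag{4}
$$

We call $(\rho,\psi)$ a *ring point* if $1/\rho=F_\tau(r_*)$, where $r_*$ is the top of a barrier visible from infinity. This means that $F_\tau<F_\tau(r_*)$ for $r>r_*$, and that $F_\tau\le F_\tau(r_*)$ on some interval $[r_1,r_*]$, with strict inequality at $r_1$. Such a ray approaches an unstable spherical orbit, and $T(r_*)=\tau$.

The ring is *closed* if it meets every half-line $\psi=\text{const}$. This happens if and only if

$$
T(r_0)<-as\quad\text{for some } r_0>0. \tag{5}
$$

Indeed, a ring point at $\psi=\pi$ forces $F_{-as}$ to increase somewhere, which is (5). Conversely, (5) makes every $F_\tau$ increase at $r_0$. Since $F_\tau\sim1/r$ at infinity, its outermost maximum on $[r_0,\infty)$ is a visible barrier top. Hence

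$$
\rho(\psi)=1\big/\max_{r\ge r_0}F_\tau(r) \tag{6}
$$

is a continuous closed curve of ring points. We denote the enclosed area by $A=\pi R_A^2$. If there are several closed curves, the upper bounds below apply to each.

Direct differentiation gives

$$
T'=-\frac{\Sigma_o}{2r^2}(rW''-W'),\qquad \big[W^3(rW''-W')\big]'=\Delta\left(\tfrac12r\Delta'''-3W'^2\right). \tag{7}
$$

Now take an extremal black hole with horizon $r_e$, and put $j=a/r_e$ and $\kappa^2=\Delta''(r_e)/2>0$. If $r\Delta'''<6W'^2$ outside the horizon, (7) shows that $T$ increases strictly to infinity from

$$
T(r_e)=-\tfrac12\kappa r_e(1+j^2c^2). \tag{8}
$$

In directions with $\tau\le T(r_e)$, the function $F_\tau$ is largest at the horizon. There the shadow edge is a straight segment, the analogue of the NHEK line of Gralla et al. (2018).

### 2.2. Energy conditions

The source of (1) has, in its rest frame, density $\varepsilon$ and tangential pressure $p_\perp$ given by (Burinskii et al. 2002)

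$$
\varepsilon=\frac{r^2m'}{4\pi\Sigma^2},\qquad p_\perp=\varepsilon-\frac{2m'+rm''}{8\pi\Sigma}.
$$

For $w\ge1$, let $\mathcal C_w$ be the class of no-horizon metrics with

$$
m>0,\qquad m'\ge0,\qquad rm''+2wm'\ge0 . \tag{9}
$$

The last two conditions say that $\varepsilon\ge0$ and $p_\perp\le w\varepsilon$ on the equatorial plane. For $w=1$ they follow from the dominant energy condition. We do not assume $p_\perp\ge-\varepsilon$, which rotating regular metrics generally violate (Torres & Fayos 2017).

Put $n=w-1$ and $k=2w-1$. The last condition in (9) says that $m$ is a convex function of $r^{-k}$. In terms of $W$, the last two conditions read

$$
2rWW'\le W^2+r^2-a^2, \tag{10}
$$

$$
W''\le\frac BW-\frac{2nW'}r+\frac{nW}{r^2},\qquad B\equiv w-\frac{na^2}{r^2}-W'^2 . \tag{11}
$$

The absence of a horizon enters through the following lemma, proved in Appendix A.

**Lemma 1.** *Consider a no-horizon metric with $m>0$ and $m'\ge0$.*

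*(a) $T>0$ for $r\le a$.*

*(b) If the metric is in $\mathcal C_w$, then $W<r$ and $B>nW/r$ wherever $W'\ge1$. In particular, $W'<1$ everywhere if $w=1$.*

For $a\le1$ we compare with the extremal black hole $E$ whose mass function is $m_E=1-qr^{-k}$. Solving $\Delta_E=\Delta_E'=0$ gives

$$
r_e=\frac{k}{w+nj^2},\qquad a=jr_e,\qquad q=\frac{(1-j^2)r_e^{k+1}}{2k},\qquad \kappa^2=w-nj^2 . \tag{12}
$$

As $j$ runs from 0 to 1, $a$ increases from 0 to 1. For $w=1$, $E$ is the extremal Kerr–Newman black hole.

The metric $E$ satisfies (11) with equality. It has $\Delta_E''\ge2$, so $\Delta_E'^2=2\int_{r_e}^r\Delta_E'\Delta_E''\,dr\ge4\Delta_E$, that is, $W_E'\ge1$. It also has $\Delta_E'''\le0$, so $T_E$ is increasing. The edge of its shadow is $\rho_E(\psi)=1/\max_{r\ge r_e}F_{E,\tau}$.

### 2.3. Sharp bounds

**Theorem 1.** *Let $a\le1$. Every ring point of every metric in $\mathcal C_w$ satisfies*

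$$
2js\cos\psi>-\kappa(1+j^2c^2)\qquad\text{and}\qquad\rho<\rho_E(\psi). \tag{13}
$$

*In particular, a closed ring requires*

$$
2js<\kappa(1+j^2c^2). \tag{14}
$$

*Both bounds are sharp. In each direction allowed by (13), smooth regular members of $\mathcal C_w$ have ring points arbitrarily close to $\rho_E$. If (14) holds, they have closed rings that converge uniformly to $\rho_E$.*

*Proof.* Since $\Delta(r_e)>0$, we have $m(r_e)<m_E(r_e)$. As functions of $r^{-k}$, $m$ is convex and $m_E$ is linear, and they agree at $r=\infty$. Hence $m<m_E$ and $W>W_E$ for all $r\ge r_e$.

We next show that $W'<W_E'$ for $r\ge r_e$. Lemma 1(b) gives $W'(r_e)<\kappa=W_E'(r_e)$. Suppose the two slopes first agree at some $r>r_e$. There $W''\ge W_E''$ and $W'=W_E'\ge1$, and the two metrics have the same $B$. Equation (11) gives

$$
W''-W_E''\le(W-W_E)\left(\frac n{r^2}-\frac{B}{WW_E}\right).
$$

The right side is negative, because $B>nW/r$ and $W_E<W<r$. This is a contradiction. By (4), it follows that $T>T_E\ge T_E(r_e)$ for $r\ge r_e$.

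For $a\le r\le r_e$, Lemma 1(b) gives $W'<(w-na^2/r^2)^{1/2}$. Therefore

$$
T>-\frac12\left(r+\frac{a^2c^2}{r}\right)\left(w-\frac{na^2}{r^2}\right)^{1/2}\ge T_E(r_e),
$$

since both factors are nondecreasing for $r\ge a$. For $r\le a$ we have $T>0$. Thus $T>T_E(r_e)$ everywhere. At a ring point $T(r_*)=\tau$, and (8) yields the first bound in (13).

For an allowed direction, let $r_\tau>r_e$ solve $T_E(r_\tau)=\tau$. This radius maximizes $F_{E,\tau}$. For $r\ge r_\tau$ we have $T>T_E\ge\tau$, so $r_*<r_\tau$. Because the barrier at $r_*$ is visible,

$$
1/\rho=F_\tau(r_*)>F_\tau(r_\tau)>F_{E,\tau}(r_\tau)=1/\rho_E .
$$

Sharpness is proved in Appendix B. ∎

The ratio $2js/(1+j^2c^2)$ is nondecreasing in $j$, while $\kappa$ is nonincreasing. So (14) holds for all $a\le1$ when $s<\sqrt3-1$, that is, for $\theta_o<47.06^\circ$, whatever $w$ is. At higher inclination it is an upper bound on the spin. Edge-on, it reads

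$$
a<\frac{2w-1}{2(w+1)}\sqrt{\frac{w+3}{w}} .
$$

For $a>1$ no condition on the pressure is needed.

**Theorem 2.** *Let $a>1$, $m>0$ and $m'\ge0$, and put $r_K=1+(a^2-1)^{1/3}$. A closed ring requires*

$$
a\sin\theta_o<\sqrt{r_K}\,(\sqrt3-r_K). \tag{15}
$$

*It then lies on or inside the Kerr ring of the same spin. Both statements are sharp.*

*Proof.* For the Kerr metric, $rW''-W'=[a^2-1-(r-1)^3]/W^3$. By (7), $T_K$ decreases up to $r_K$ and increases beyond it. At $r_K$ we have $W=(r_K-1)\sqrt{r_K}$ and $W'=1/\sqrt{r_K}$. The condition $T_K(r_K)<-as$ then becomes $(as+r_K^{3/2})^2<3r_K$, which is (15).

For a general mass function, (10) gives

$$
4r^2T\ge(4r^2-\Sigma_o)W-\Sigma_o(r^2-a^2)/W,
$$

with equality for Kerr. For $r\ge a$ the right side increases with $W$, and $W\ge W_K$ because $m\le1$. Hence $T\ge T_K$ for $r\ge a$. By Lemma 1(a), any $r_0$ in (5) exceeds $a$, so (5) implies (15).

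Condition (15) forces $r_K<\sqrt3$, and in this range $r_K>a$. Let $r_\tau>r_K$ solve $T_K(r_\tau)=\tau$. As before, $r_*\le r_\tau$ and $F_\tau(r_*)\ge F_\tau(r_\tau)\ge F_{K,\tau}(r_\tau)$. The models of Section 3 approach both bounds as $g\to0$. ∎

The right side of (15) decreases with $a$. So the known Kerr limit $a<(6\sqrt3-9)^{1/2}\simeq1.18$ holds for every positive, nondecreasing mass function. As $a\to1^+$, the largest inclination with a closed ring tends to $47.06^\circ$, rather than the $90^\circ$ stated by Nguyen et al. (2023).

For $w=1$ the size bound is elementary. The maximum over $r$ of $(r-\mu-\tau)/\Sigma_o$ is $1/\rho_\mu$, where

$$
\rho_\mu=2\left[\mu+\tau+\sqrt{(\mu+\tau)^2+a^2c^2}\right]. \tag{16}
$$

This is the Cartesian oval known from extremal shadows (de Vries 2000; Gralla & Lupsasca 2020). It obeys $\rho_\mu^2=16(\mu+\tau)^2+8a^2c^2-16a^4c^4/\rho_\mu^2$. Averaging over $\psi$,

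$$
\langle\rho_\mu^2\rangle=16\mu^2+8a^2-16a^4c^4\langle\rho_\mu^{-2}\rangle . \tag{17}
$$

**Theorem 3.** *Define*

$$
a_*(\theta_o)=\begin{cases}1,& s\le\sqrt3-1,\\[2pt] \big(s+\sqrt{2s^2-1}\big)^{-1},& s>\sqrt3-1 .\end{cases} \tag{18}
$$

*At inclination $\theta_o$, the supremum of $R_A^2$ over all closed rings in $\mathcal C_1$, at all spins, is $\langle\rho_1^2\rangle$ evaluated at $a=a_*$. Every such ring satisfies*

$$
R_A^2<16+8\min(a,a_*)^2\le24, \tag{19}
$$

*and $a<a_*$ if $s\ge\sqrt3-1$. Moreover, for any $r_0$ obeying (5), the curve (6) satisfies*

$$
R_A^2\ge16\mu^2+8a^2-\frac{4a^4c^4}{r_0^2},\qquad \mu=r_0-W(r_0). \tag{20}
$$

*Proof.* For $w=1$ we have $W_E=r-1$, $j=a$ and $\kappa=1$. Condition (14) becomes $c^2a^2-2sa+1>0$, and then $\rho_E=\rho_1$. For $a\le1$ and $s\ge\sqrt3-1$ this condition is $a<a_*$.

At fixed $\psi$, $\rho_1$ is a nonnegative convex function of $a$. So $\langle\rho_1^2\rangle$ is convex and even in $a$, and hence nondecreasing for $a\ge0$. Theorem 1 now gives the supremum over $a\le1$.

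Spins $a>1$ occur only for $s<\sqrt3-1$. By Theorem 2 and Appendix C, their rings have smaller area than the extremal Kerr shadow. Equation (19) follows from (17).

Finally, $W'<1$ gives $W\le r-\mu$ for $r\ge r_0$, so the curve (6) has $\rho\ge\rho_\mu$. Also $\tau>T(r_0)>r_0-\mu-\Sigma_o(r_0)/2r_0$, which implies $\rho_\mu>2r_0$. Inserting this in (17) gives (20). ∎

Some bound on the pressure is necessary. At $a=0$, the radius $\rho_E$ tends to the Schwarzschild value $3\sqrt3$ as $w\to\infty$.

## 3. Regular no-horizon spacetimes

The rotating Bardeen, Hayward (Bambi & Modesto 2013) and Ghosh–Culetu (Ghosh 2015) metrics can be treated together through the slope $\sigma=rm'/m$. In each case

$$
r\sigma'=-\sigma\,[k-(b-1)\sigma], \tag{21}
$$

with the constants of Table 1. It follows that $rm''+(k+1)m'=b\sigma^2m/r>0$. The no-horizon members therefore belong to $\mathcal C_w$ with $w=(k+1)/2$.

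**Table 1.** The three mass functions.

| Model | $m(r)$ | $m$ in terms of $\sigma$ | $k$ | $b$ | $w$ |
|---|---|---|---|---|---|
| Bardeen | $r^3/(r^2+g^2)^{3/2}$ | $(1-\sigma/3)^{3/2}$ | 2 | 5/3 | 3/2 |
| Hayward | $r^3/(r^3+g^3)$ | $1-\sigma/3$ | 3 | 2 | 2 |
| Ghosh–Culetu | $e^{-g^2/2r}$ | $e^{-\sigma}$ | 1 | 1 | 1 |

For $a<1$ the horizon disappears when $g$ exceeds an extremal value $g_E$. We label the extremal black hole by the value $\sigma\in(0,1]$ of the slope at its horizon. The equations $\Delta=\Delta'=0$ give

$$
r_e=m(1+\sigma),\quad a=m\sqrt{1-\sigma^2},\quad j^2=\frac{1-\sigma}{1+\sigma},\quad \kappa^2=\frac{1+k\sigma-b\sigma^2}{1+\sigma}. \tag{22}
$$

The spin decreases strictly with $\sigma$.

**Theorem 4.** *In each model, at fixed $a<1$ and $\theta_o$, the values $g>g_E$ with a closed ring form an interval $(g_E,g_p)$. It is nonempty if and only if (14) holds with $j$ and $\kappa$ taken from (22). This is so for all $a<1$ if $s\le\sqrt3-1$. Otherwise it is so exactly for $a<a_{\max}(\theta_o)$, the unique spin at which (14) is an equality.*

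The proof is in Appendix D. In words, removing the horizon can leave a closed ring exactly when the extremal shadow has no straight edge. This proves the pattern seen numerically by Kumar & Ghosh (2021) and extends it to all inclinations. Edge-on, (14) reduces to $b\sigma^2-(k+4)\sigma+3<0$.

**Table 2.** Limiting spin for a closed ring. The bound for the whole class $\mathcal C_w$ is in parentheses.

| Model | $\theta_o=50^\circ$ | $\theta_o=90^\circ$ |
|---|---|---|
| Bardeen | 0.947 (0.953) | 0.572 (0.693) |
| Hayward | 0.977 (0.978) | 0.722 (0.791) |
| Ghosh–Culetu | 0.808 (0.845) | 0.357 (0.500) |

### 3.1. Bardeen spacetime

The edge-on threshold is $\sigma=3/5$, where $a_{\max}=g_E=(4/5)^{5/2}=0.5724$. This agrees with the numerical threshold $g=0.572$ of Kumar & Ghosh (2021). At $50^\circ$ the threshold is $\sigma\simeq0.0981$.

### 3.2. Hayward spacetime

The edge-on threshold is $\sigma=1/2$, where $a_{\max}=5\sqrt3/12$. At $50^\circ$ it is $\sigma\simeq0.0633$.

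### 3.3. Ghosh–Culetu spacetime

The edge-on threshold is $\sigma=(5-\sqrt{13})/2$, and at $50^\circ$ it is $\sigma\simeq0.1943$. This is the only one of the three models in $\mathcal C_1$, so Theorem 3 applies to it.

### 3.4. Simpson–Visser spacetime

This metric is not of the form (1). Its functions $W$ and $\Sigma_o$ are those of Kerr, evaluated at $\sqrt{r^2+g^2}$. The orbits outside the throat therefore trace the Kerr ring, as is already known (Shaikh et al. 2021; WGM), and we do not consider it further.

## 4. Observational constraints from the EHT results of Sgr A*

As in WGM, we identify the measured shadow size with the areal radius of a closed ring. Then $\delta=R_A/3\sqrt3-1$, and with their normalization the angular diameter is $\theta_{sh}=50.28(1+\delta)\,\mu$as. The measurements are (EHT Collaboration 2022b)

$$
\delta=-0.08^{+0.09}_{-0.09}\ \ \text{(VLTI)},\qquad \delta=-0.04^{+0.09}_{-0.10}\ \ \text{(Keck)}. \tag{23}
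$$

Their $1\sigma$ lower limits are $R_A^2\ge18.600$ and $R_A^2\ge19.969$, respectively. A ring within the VLTI interval also meets the limit $\theta_{sh}\ge41.7\,\mu$as used by WGM.

**The whole class $\mathcal C_1$.** Equation (19) gives the bounds in Table 3.

**Table 3.** Upper bound on $\delta$ for a closed ring in $\mathcal C_1$, at any spin.

| $\theta_o$ | $\le47^\circ$ | $50^\circ$ | $60^\circ$ | $70^\circ$ | $90^\circ$ |
|---|---|---|---|---|---|
| $a_*$ | 1 | 0.845 | 0.636 | 0.551 | 0.500 |
| $\delta<$ | $-0.057$ | $-0.103$ | $-0.156$ | $-0.173$ | $-0.183$ |

No such spacetime reaches the central Keck value. A secure measurement of $\delta\ge-0.057$ would exclude the entire class, with no knowledge of the spin or inclination. With present data, (15), (18) and (19) require

$$
\begin{aligned}
&0.570<a<1.18,\quad \theta_o<67.1^\circ &&\text{(VLTI, }1\sigma),\\
&0.704<a<1.18,\quad \theta_o<55.5^\circ &&\text{(Keck, }1\sigma).
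\end{aligned}
$$

This explains the Ghosh–Culetu exclusion in WGM. For $a\le0.5$, every closed ring in $\mathcal C_1$ is too small. Table 2 shows, however, that closed rings persist to higher spins.

**Ghosh–Culetu at $50^\circ$.** Take $\sigma=0.2$ in (22), so that $a=0.8022$, $g_E=0.6269$ and $r_e=0.9825$. Condition (14) reads $1.2509<1.2540$ and holds. For $g$ just above $g_E$, both $r_0$ and $\mu$ can be taken arbitrarily close to $r_e$. Equations (19) and (20) then give $20.29<R_A^2<21.15$, or

$$
-0.133<\delta<-0.114,\qquad 43.5\,\mu\text{as}<\theta_{sh}<44.6\,\mu\text{as}.
$$

These no-horizon spacetimes lie within both $1\sigma$ intervals, at the inclination used by WGM. This spin is close to $a_{\max}$, so we expect the interval $(g_E,g_p)$ to be very narrow, and a numerical scan could easily miss it.

**Ghosh–Culetu at other inclinations.** For $\sigma=0.2$ and any $\theta_o\le50^\circ$, condition (14) still holds, and (20) gives $R_A^2>18.87$.

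For $\sigma=0.3$ we have $a^2=0.4994$ and $r_e=0.9631$. At $52^\circ$, condition (14) reads $1.1565<1.1617$, and (20) gives $R_A^2>18.65$ for $50^\circ\le\theta_o\le52^\circ$. The model can therefore meet the VLTI bound at every $\theta_o\le52^\circ$.

For $\sigma=0.45$ and $\theta_o=57^\circ$, condition (14) fails, since $1.0330>1.0319$. At $\theta_o\ge57^\circ$ a closed ring thus needs $\sigma>0.45$, so $a^2<0.3243$ and $R_A^2<18.595$. The model then lies outside both $1\sigma$ intervals for all $a$ and $g$.

**An explicit example.** Take $a=0.94$, $g=0.35$ and $\theta_o=30^\circ$. The inequality $e^{-z}\le1-z+z^2/2$ gives

$$
\Delta\ge(r-1)^2+0.0061-0.00376/r>0\qquad (r\ge0.62).
$$

For $r<0.62$ we have $\Delta>(1-r)^2-0.1164>0$. There is therefore no horizon.

At $r_0=1.25$ we find $W=0.2562$, $W'=0.9803$ and $T=-0.616<-as=-0.47$, so the ring is closed. Equations (19) and (20) give $-0.103<\delta<-0.075$, close to the central VLTI value.

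## 5. Conclusion

We have found the largest photon ring that a no-horizon metric of the form (1) can have at given spin and inclination, under a bound on its pressure. For $a\le M$ the limit is the shadow of an extremal black hole, and the ring must be broken wherever that shadow has a straight edge. For $p_\perp\le\varepsilon$ this gives a test for the whole class: a closed ring with $\delta\ge-0.057$, or with $R_A^2\ge16M^2+8a^2$, cannot come from such a spacetime.

For the Bardeen, Hayward and Ghosh–Culetu metrics, one algebraic inequality decides which spins allow a closed ring. The Ghosh–Culetu no-horizon spacetime is not excluded by the size of Sgr A* at the inclinations $\theta_o\le50^\circ$ that EHT modeling prefers (EHT Collaboration 2022a). We have only bracketed the inclination at which it begins to fail, between $52^\circ$ and $57^\circ$.

These are geometric results, and the observational exclusions hold at $1\sigma$. The EHT calibration of $\delta$ relies on accretion models. No-horizon images also contain additional inner rings (Eichhorn et al. 2023), and stable photon orbits may destabilize these spacetimes (Cunha et al. 2017). Either effect could exclude models that pass the size test.

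## Appendix A. Proof of Lemma 1

(a) Suppose $T\le0$ at some $r\le a$. Then $W'>0$ and $2rW\le\Sigma_oW'$. Equation (10) gives $W'\le W/2r$, so $\Sigma_o\ge4r^2$.

Equation (10) also gives $W^2>a^2-r^2$. Since $W^2<r^2+a^2$, it gives $W'\le r/W$ as well. Hence

$$
2(a^2-r^2)<2W^2\le\Sigma_o\le r^2+a^2 .
$$

Thus $a^2<3r^2$ and $\Sigma_o<4r^2$, a contradiction.

(b) Write $u=W'$. If $u\ge1$, then (10) gives $(W-r)^2\ge a^2$. Together with $W^2<r^2+a^2$, this implies $W<r$.

Put $Z=B-nW/r$. Equation (11) becomes

$$
u'\le\frac ZW+\frac nr\left(1-2u+\frac Wr\right). \tag{A1}
$$

Differentiating $Z$ and using (A1), we obtain for $u>0$

$$
(\Delta Z)'\ge n\Delta\left\{\frac{2a^2}{r^3}+\frac1r\left[4u^2-3u-(2u-1)\frac Wr\right]\right\}. \tag{A2}
$$

For $u\ge1$ the square bracket exceeds $(4u-1)(u-1)\ge0$.

Suppose that $u\ge1$ and $Z\le0$ at some $r_1$. We claim that both inequalities persist on $(0,r_1]$.

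- If $n>0$, then wherever both hold, (A1) and (A2) give $u'<0$ and $(\Delta Z)'>0$. Both inequalities therefore become strict on moving inward.
- If $n=0$, then $Z=1-u^2$, and $\Delta Z$ cannot increase inward while $u>0$. So $u\ge1$ persists.

In either case $W(r)\le W(r_1)-(r_1-r)$ on $(0,r_1]$. Since $W(r_1)<r_1$, the function $W$ must vanish at a positive radius, which would be a horizon. Hence $Z>0$ wherever $u\ge1$. For $w=1$ this is impossible, so $u<1$. ∎

## Appendix B. Regular metrics that approach the bounds

For $\tilde q>q$ and $\lambda>0$, set

$$
m_\lambda(r)=\frac{\ln\left[1+e^{\lambda(1-\tilde qr^{-k})}\right]}{\ln(1+e^\lambda)} .
$$

This function is smooth, positive, increasing in $r$ and convex in $r^{-k}$, and it tends to 1 at infinity. It vanishes at $r=0$ with all its derivatives, so its core is regular in the same way as the Ghosh–Culetu core.

As $\lambda\to\infty$, $m_\lambda$ converges uniformly to $\max(1-\tilde qr^{-k},0)$. For this limit,

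$$
\Delta=\min\big(\Delta_E+2(\tilde q-q)r^{1-k},\ r^2+a^2\big)>0 .
$$

For large $\lambda$, uniform convergence gives $\Delta>0$ where $r^k\ge\tilde q/2$. At smaller radii, $m_\lambda\le\lambda^{-1}e^{-\lambda\tilde q/2r^k}<r/2$, so $\Delta>0$ there too. Thus $m_\lambda$ belongs to $\mathcal C_w$.

Given $\tau>T_E(r_e)$, choose $r_0>r_e$ with $T_E(r_0)<\tau$. Take $\tilde q$ close to $q$, and then $\lambda$ large. On $[r_0,\infty)$, $m_\lambda$ is then uniformly close to $m_E$, and their derivatives are close at $r_0$. Hence $T(r_0)<\tau$, and (6) gives a ring point as close to $\rho_E$ as we wish. If (14) holds, the choice $\tau=-as$ works for all directions at once. ∎

## Appendix C. Closed Kerr rings with $a>1$

Fix $\theta_o$ and let (15) hold. The ring is $\rho=\Sigma_o/(W-\tau)=2rW/(r-1)$, evaluated at $r=r_\tau$, and $r_\tau$ increases with $\tau$. The first expression is stationary in $r$, so

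$$
\partial_a\rho=\frac{2\rho}{\Sigma_o(r-1)}\big[rs(W\cos\psi-as)-ac^2\big],\qquad \frac{dY}{d\psi}=\frac{\rho^2}{\Sigma_o}(W\cos\psi-as).
$$

We insert these in $dA/da=\oint\rho\,\partial_a\rho\,d\psi$ and integrate by parts:

$$
\frac{dA}{da}=-2ac^2\oint\frac{\rho^2\,d\psi}{\Sigma_o(r-1)}+2s\oint\frac{Y\,dr}{(r-1)^2}.
$$

Along the ring $Y\,dr/d\psi\le0$, so $dA/da<0$.

It remains to bound the limit $a\to1^+$. Since $W_K>r-1$ and $W_K'<1$, we have $T_K>r-1-\Sigma_o/2r$. The right side increases with $r$ and equals $\tau$ at $r=\rho_1/2$. Thus $r_\tau<\rho_1/2$, and $F_{K,\tau}(r_\tau)>F_{K,\tau}(\rho_1/2)>1/\rho_1$.

So $A<\pi\langle\rho_1^2\rangle$, and this bound tends to the extremal Kerr area as $a\to1^+$. Because $A$ is strictly decreasing, it lies below that area for every $a>1$. ∎

## Appendix D. Proof of Theorem 4

Equation (21) gives

$$
\Delta'=2r-2m(1+\sigma),\qquad \tfrac12\Delta''=1-\frac{m\sigma}{r}(1-k+b\sigma),
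$$

$$
\tfrac12r\Delta'''=\frac{m\sigma}{r}\big[1-k^2+3kb\sigma-b(2b-1)\sigma^2\big].
$$

Wherever $\Delta'\ge0$ and $\sigma\le1$, we have $m\sigma/r\le1/2$. The square bracket increases on $0\le\sigma\le1$. For the Bardeen, Hayward and Ghosh–Culetu models, respectively, we obtain

$$
\tfrac12\Delta''\ge\tfrac23,\ 1,\ \tfrac12,\qquad\qquad \tfrac12r\Delta'''\le\tfrac{14}9,\ 2,\ 1 . \tag{D1}
$$

Since $\sigma$ decreases outward, $\Delta'$ is positive at all radii beyond such a point.

*The extremal black hole.* For $g=g_E$, the identity $\Delta'^2=2\int_{r_e}^r\Delta'\Delta''dr$ gives $W'^2\ge\inf\Delta''/2$. Then (D1) implies $r\Delta'''<6W'^2$, so $T$ increases from the value (8). Hence $T<-as$ somewhere outside the horizon if and only if (14) holds. In that case (5) persists for $g$ slightly above $g_E$.

*Lowering $g$ preserves closure.* Condition (5) is equivalent to

$$
H\equiv\Sigma_o\Delta'-4r(\Delta+asW)>0 .
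$$

Suppose it holds at some $r$ for some $g>g_E$. Then $\Delta'>0$, so $r>m(1+\sigma)$. Also $(r^2+a^2)\Delta'>4r\Delta$, which rearranges to

$$
4r^2m>(r^2+a^2)\,[r+m(1+\sigma)]
$$

and gives $r<m(3-\sigma)$. Therefore $\sigma<1$ and $r<3$, so the possible values of $g$ are bounded. By Lemma 1(a), $r>a$, so $\Sigma_o<2r^2$.

Each mass function depends only on $r/\ell$, with $\ell=g$ or $g^2$. At fixed $r$,

$$
\ell\,\partial_\ell H=2m\sigma\left[\Sigma_o(1-k+b\sigma)-4r^2\left(1+\frac{as}{2W}\right)\right]<0,
$$

because $1-k+b\sigma\le1$. Lowering $g$ lowers $\sigma$, so this inequality continues to hold and $H$ stays positive down to $g_E$. The values of $g$ with a closed ring thus form an interval.

At $g=g_E$ we have $\Delta'>0$ and $\sigma<1$ at this radius. By the remark after (D1), it lies outside $r_e$. Hence (14) holds.

*Uniqueness of the threshold.* Write (14) as $s<f(\sigma)$, with $f=\kappa(1+j^2c^2)/2j$. Since $d\ln j/d\sigma=-1/(1-\sigma^2)$ and $(1-j^2c^2)/(1+j^2c^2)\ge\sigma$,

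$$
2\frac{d\ln f}{d\sigma}\ge\frac{d}{d\sigma}\ln\frac{\kappa^2}{1-\sigma^2}
=\frac{k-1+(3-k-2b)\sigma+(2k+b)\sigma^2-b\sigma^3}{(1-\sigma^2)(1+k\sigma-b\sigma^2)} .
$$

For the three models the numerator is at least $1-\frac73\sigma+4\sigma^2$, $2-4\sigma+6\sigma^2$ and $2\sigma^2$, respectively. All three are positive on $(0,1)$. So $f$ increases strictly from $(1+c^2)/2$ to infinity, and $(1+c^2)/2\ge s$ exactly when $s\le\sqrt3-1$. ∎
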